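\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Cross}{\mathsf{Cross}}
\newcommand{\Ang}{\mathsf{Angle}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\calF}{\mathcal{F}}

\title{Triconnected Planar Graphs:\\
A Short Proof of Logarithmic Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Verbitsky showed that 15 variables and quantifier depth less than
$11\log_2 n+43$ suffice to define any triconnected planar graph on $n$
vertices in first order logic. We give a short proof of this theorem, which
also improves the bounds to 11 variables and depth less than $7\log_2 n+25$.
The argument uses only Menger's theorem and basic facts about plane graphs.
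\end{abstract}

\section{Introduction}

Consider first order sentences about graphs, written with the relations of
adjacency and equality. A sentence \emph{defines} a graph $G$ if the graphs
satisfying it are exactly those isomorphic to $G$. We write $D^k(G)$ for the
least quantifier depth of a sentence that defines $G$ and has at most $k$
variables, each of which may be quantified many times.

This parameter governs the behavior of the Weisfeiler-Lehman algorithm: the
number of variables corresponds to its dimension and the depth to its number
of rounds \cite{CFI,GVe}. Grohe \cite{Gro} proved that a bounded dimension
suffices for planar graphs. For triconnected planar graphs, Verbitsky bounded
both resources at once, and did so without counting quantifiers.

\begin{theorem}[Verbitsky \cite{Ver}]\label{thm:ver}
If $G$ is planar, triconnected, and has $n$ vertices, then
$D^{15}(G)<11\log_2 n+43$.
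\end{theorem}

Since $D^{15}(G)\le D^{11}(G)$, this is contained in the following theorem,
which we prove from scratch.

\begin{theorem}\label{thm:main}
If $G$ is planar, triconnected, and has $n$ vertices, then
$D^{11}(G)<7\log_2 n+25$.
\end{theorem}

Grohe and Verbitsky \cite{GVe} showed that a bound $D^k(G)=O(\log n)$ on a
class of graphs, with $k$ constant, yields an $\mathrm{AC}^1$ isomorphism test
for this class, namely the count-free $(k-1)$-dimensional Weisfeiler-Lehman
algorithm stopped after $O(\log n)$ rounds. We thus recover a result of Miller
and Reif \cite{MRe} in the same way as \cite{Ver} does, with dimension 10
instead of 14.

\begin{corollary}
Isomorphism of triconnected planar graphs can be tested in $\mathrm{AC}^1$.
\end{corollary}

The hard part of Theorem \ref{thm:ver} is to recognize the cyclic order of the
edges at a vertex $w$. In \cite{Ver} this is done by asking which paths in
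$G-w$ have to cross. The answer takes a long case analysis of two families of
shortest paths, of their boundaries and blocks, and of the detours around
their cutpoints. Further reductions then lead through layout systems and
rotation systems, and non-planar competitors of $G$ need a separate argument.
Grohe and Kiefer \cite[Section 3]{GKi}, who extend the logarithmic bound to all
planar graphs in the logic with counting, quote Verbitsky's result for the
triconnected case. They also sketch another route to it, based on Euler's
formula and repeated contraction of regions, with unspecified constants. The
geometric arguments of \cite{KPS} and \cite{GMRV} reduce the dimension for
planar graphs to 3 and to 2 respectively, but these theorems use counting and
give no logarithmic bound on the depth.

We keep Verbitsky's starting point, the crossing of paths, and replace the
case analysis by one observation. Suppose that some vertex lies on all
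shortest paths between two pairs of terminals. Increase its weight, and repeat
until no such vertex is left. Then two of the lightest paths are disjoint.
Moreover, each vertex whose weight was changed is determined by its distances
to the two pairs. A formula therefore need not compute the weights: it can
read them from a table. Once the two paths are lightest, two tokens can trace
them and certify that they are disjoint.

Several ingredients are borrowed. The reweighting is an elementary form of the
duality behind algorithms for shortest pairs of disjoint paths \cite{STa}. The
two-token procedure is that of Perl and Shiloach \cite{PSh} and of Fortune,
Hopcroft, and Wyllie \cite{FHW} for acyclic digraphs; Kolaitis and Vardi
\cite{KVa} used it for definability. The halving of walks is standard and
pervades \cite{GVe,Ver}. The walk through angles in Section \ref{s:global}
follows \cite{GKi}, and the passage from identified vertices to a defining
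sentence in Section \ref{s:def} is folklore. All of these steps are proved
below.

\section{Basic definitions and notation}

Logarithms are binary. From now on $G$ is a triconnected planar graph with $n$
vertices, drawn in the sphere in some fixed way, and $\ell=\lceil\log n\rceil$.

\subsection{Graphs}\label{ss:graphs}

Graphs are finite and simple, $\sim$ denotes adjacency, and \emph{disjoint}
paths have no vertex in common. An \emph{$S$-$T$-path} starts in the set $S$
and ends in the set $T$. For four distinct vertices $x,u,y,v$ of a cycle, the
pairs $\{x,u\}$ and $\{y,v\}$ \emph{alternate} if $y$ and $v$ lie on different
$x$-$u$-segments of the cycle. We use the following textbook facts, see
\cite{Die}.

\begin{enumerate}
\item[(F1)] (Menger.) If no vertex of a digraph lies on all directed
$S$-$T$-paths, then there are two disjoint directed $S$-$T$-paths.
\item[(F2)] A planar graph with $n\ge3$ vertices has at most $3n-6$ edges. In a
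biconnected plane graph, every face is bounded by a cycle.
\item[(F3)] If $\{x,u\}$ and $\{y,v\}$ alternate on a facial cycle of a plane
graph, then every $x$-$u$-path meets every $y$-$v$-path.
\end{enumerate}

For each vertex $w$ of $G$, the graph $G-w$ is biconnected. Its face containing
the point $w$ is therefore bounded by a cycle, which we denote by $C_w$. The
neighbors of $w$ lie on $C_w$ and divide it into $\deg w\ge3$ paths, called the
\emph{arcs} of $C_w$. The edges at $w$ cut this face into sectors, one for each
arc. Hence the facial cycles of $G$ through $w$ are precisely the cycles
obtained by joining $w$ to both ends of an arc.

\subsection{Logic}

A \emph{$k$-variable formula} has all its variables, free and bound, in a fixed
list of $k$ names. Its \emph{depth} is the maximum number of nested
quantifiers. We use two remarks without further mention. First, a finite
Boolean combination costs neither variables nor depth, however long it is.
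Second, replacing the free variables by other pairwise distinct variables costs
nothing, since one can permute the $k$ names throughout the formula.

Let $\bar p$ and $\bar q$ be disjoint $t$-tuples of variables. The
\emph{composition} of formulas
$\phi_1(\bar p,\bar q),\dots,\phi_m(\bar p,\bar q)$ is the statement that there
are tuples $\bar p=\bar p_0,\bar p_1,\dots,\bar p_m=\bar q$ with
$\phi_i(\bar p_{i-1},\bar p_i)$ for all $1\le i\le m$. For $m=0$ this is just
$\bar p=\bar q$. The formulas may contain constant symbols.

\begin{lemma}[Halving]\label{lem:halving}
Let $k\ge3t$ and $m\ge1$. The composition of $m$ formulas with $k$ variables
and depth at most $r$ is expressible with $k$ variables and depth at most
$r+t\lceil\log m\rceil$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $\psi_1$ express the
composition of the first $\lceil m/2\rceil$ formulas and $\psi_2$ that of the
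rest. With a third $t$-tuple of variables $\bar s$, take
$\exists\bar s\,(\psi_1(\bar p,\bar s)\wedge\psi_2(\bar s,\bar q))$. The bound
follows from $\lceil\log\lceil m/2\rceil\rceil=\lceil\log m\rceil-1$.
\end{proof}

\section{Local argument}\label{s:local}

This section shows that alternation on $C_w$ is expressible in logarithmic
depth.

\begin{lemma}\label{lem:cross}
There is an 11-variable formula $\Cross(w,x,u,y,v)$ of depth at most $4\ell$
with the following property. For every vertex $w$ of $G$ and all $x,u,y,v$ on
$C_w$, it is true in $G$ exactly when $x,u,y,v$ are distinct and the pairs
$\{x,u\}$ and $\{y,v\}$ alternate on $C_w$.
\end{lemma}

Let $w,x,y,u,v$ be any five distinct vertices of $G$, and put
\[
H=G-w,\qquad S=\{x,y\},\qquad T=\{u,v\}.
\]
Until Subsection \ref{ss:proofcross}, the only property of $H$ that matters is
its biconnectedness.

\subsection{Choosing the weights}

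The \emph{profile} of a vertex $p$ of $H$ is the pair
$\pi(p)=(d(S,p),d(p,T))$, where $d$ is the ordinary distance in $H$. Let
$\calF$ be the finite set of all functions from $\{0,\dots,n-1\}^2$ to
$\{1,\dots,n\}$. Each $f\in\calF$ assigns the \emph{weight} $f(\pi(p))$ to the
vertex $p$. The weight of a walk is the sum of the weights of its vertices, and
the \emph{height} $h_f(p)$ is the least weight of a walk in $H$ from $S$ to
$p$. A path is \emph{ascending} if the height strictly increases along it. We
say \emph{shortest} when counting edges and \emph{lightest} when summing
weights.

\begin{lemma}\label{lem:weights}
For some $f\in\calF$, we have $h_f(u)=h_f(v)$ and $H$ contains two disjoint
ascending $S$-$T$-paths.
\end{lemma}

\begin{proof}
Start with weight 1 on every vertex of $H$. As long as some vertex lies on all
lightest $S$-$T$-paths, choose one such vertex and increase its weight by 1.
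This operation adds 1 to the weight of each lightest path, while every other
$S$-$T$-path was already heavier by at least 1. So lightest paths remain
lightest. In particular, the shortest $S$-$T$-paths are lightest at all times,
and we only ever choose vertices from the set $K$ of those lying on all
shortest $S$-$T$-paths.

The process terminates. Indeed, let $c\in K$, let $P$ be a shortest
$S$-$T$-path, and let $Q$ be an $S$-$T$-path avoiding $c$, which exists because
$H-c$ is connected. Consider the weight of $Q$ minus the weight of $P$. This
difference starts below $n$ and is never negative. It never grows, since every
chosen vertex is on $P$, and it drops by 1 whenever $c$ is chosen. Thus $c$ is
chosen fewer than $n$ times, and all final weights are at most $n$.

A vertex $c\in K$ shares its profile with no other vertex. For if
$\pi(p)=\pi(c)$, then $d(S,p)+d(p,T)=d(S,T)$, so $p$ lies on a shortest
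$S$-$T$-path. This path contains $c$ and has only one vertex at each distance
from $S$, whence $p=c$. As all vertices outside $K$ have weight 1, the final
weights are given by some $f\in\calF$.

For these weights, no vertex lies on all lightest $S$-$T$-paths. Some lightest
path avoids $u$ and so ends in $v$, and likewise some lightest path ends in
$u$. Therefore $h_f(u)=h_f(v)$. Every lightest $S$-$T$-path is ascending,
because each of its initial segments is a lightest walk from $S$ to its last
vertex. Hence no vertex lies on all ascending $S$-$T$-paths. It remains to
apply (F1) to the digraph formed by the edges of $H$ whose ends have different
heights, each directed upwards.
\end{proof}

\subsection{Moving two tokens}

Fix $f\in\calF$. A \emph{position} is an ordered pair of distinct vertices of
$H$, thought of as the locations of two tokens. An \emph{$f$-move} takes a
token that is not higher than the other one and slides it along an edge of $H$
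to an unoccupied vertex of strictly greater height.

\begin{lemma}\label{lem:tokens}\mbox{}
\begin{enumerate}
\item If a sequence of $f$-moves leads from $(x,y)$ to $(u,v)$, then $H$
contains an $x$-$u$-path and a $y$-$v$-path that are disjoint.
\item If $h_f(u)=h_f(v)$ and $H$ contains an ascending $x$-$u$-path and an
ascending $y$-$v$-path that are disjoint, then a sequence of fewer than $n$
$f$-moves leads from $(x,y)$ to $(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} From the moment a token leaves a vertex $p$, both tokens have height
at least $h_f(p)$. All later moves thus end at height greater than $h_f(p)$,
and $p$ is never entered again. Since an occupied vertex cannot be entered
either, the tokens trace two disjoint paths.

{\bf 2.} Advance the tokens along the two paths, always moving the lower one
and breaking ties arbitrarily. A token is at the end of its path exactly when
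it has reached the top height $h_f(u)=h_f(v)$. So the lower token can advance
until both have arrived. The moves are legal because the paths are disjoint and
ascending, and each of them uses up a new vertex.
\end{proof}

\subsection{A formula for disjoint paths}

\begin{lemma}\label{lem:link}
There is an 11-variable formula $\Link(w,x,u,y,v)$ of depth at most $4\ell$
such that the following holds for any five distinct vertices of $G$.
\begin{enumerate}
\item If $\Link(w,x,u,y,v)$ is true, then $G-w$ contains an $x$-$u$-path and a
$y$-$v$-path that are disjoint.
\item At least one of $\Link(w,x,u,y,v)$ and $\Link(w,x,v,y,u)$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula says that, for some $f\in\calF$, a sequence of fewer than $n$
$f$-moves leads from $(x,y)$ to $(u,v)$. Item 1 is then Lemma
\ref{lem:tokens}.1. Item 2 follows from Lemmas \ref{lem:weights} and
\ref{lem:tokens}.2, since interchanging $u$ and $v$ affects neither profiles
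nor heights.

To write the formula down, we treat $w,x,y,u,v$ as constant symbols and use six
variables. Fix $f\in\calF$. We apply Lemma \ref{lem:halving} three times.

\emph{Weights.} For $i<n$, the statement $d(p,q)\le i$ about vertices of $H$ is
the composition of $i$ copies of $q\ne w\wedge(p=q\vee p\sim q)$. It is
therefore expressible in depth $\ell$. The statement ``$p$ has weight $i$'' is
a Boolean combination of such statements about the distances from $x,y,u,v$ to
$p$, and so it is expressible in depth $\ell$ too.

\emph{Heights.} Let $(i_0,\dots,i_m)$ be a sequence of numbers in
$\{1,\dots,n\}$ with $m<n$. Consider the statement that some walk in $H$ from
$S$ to $p$ has successive vertex weights $i_0,\dots,i_m$. To express it, we
compose the formulas ``$q\ne w$, $p\sim q$, and $q$ has weight $i_j$'' for
$j=1,\dots,m$, and require the starting vertex to be $x$ or $y$ and to have
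weight $i_0$. This takes depth $2\ell$. There are finitely many such
statements, and $h_f(p)$ is the least sum $i_0+\dots+i_m$ among the true ones.
Hence $h_f(p)<h_f(q)$ is a Boolean combination of these statements for $p$ and
for $q$, and is expressible in depth $2\ell$.

\emph{Moves.} It follows that ``one $f$-move leads from $(p,q)$ to $(p',q')$''
is expressible in depth $2\ell$. By Lemma \ref{lem:halving} with $t=2$ and
$k=6$, the composition of $m<n$ copies of this formula is expressible in depth
$4\ell$. Substitute $(x,y)$ for the first position and $(u,v)$ for the last.

Finally, take the disjunction over all $m<n$ and $f\in\calF$. The result does
not depend on which vertices the constants denote. Reading the five constants
as free variables, we obtain the required formula with $5+6=11$ variables.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cross}}\label{ss:proofcross}

Let $\Cross(w,x,u,y,v)$ say that its five arguments are distinct and that
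\[
\neg\Link(w,x,u,y,v)\wedge\neg\Link(w,x,u,v,y).
\]
Let $x,u,y,v$ be distinct vertices of $C_w$, which is a facial cycle of $G-w$.
If $\{x,u\}$ and $\{y,v\}$ alternate, then $\Cross$ is true by (F3) and Lemma
\ref{lem:link}.1.

Suppose they do not alternate. Since $\Cross$ is symmetric in $y$ and $v$, we
may assume that the cyclic order is $x,u,v,y$. Then $\{x,v\}$ and $\{y,u\}$
alternate, so $\Link(w,x,v,y,u)$ is false by (F3) and Lemma \ref{lem:link}.1.
By Lemma \ref{lem:link}.2, $\Link(w,x,u,y,v)$ is true, and hence $\Cross$ is
false.\qed

\section{Global argument}\label{s:global}

We now show that every vertex of $G$ can be identified once three successive
vertices of a face are given.

\subsection{Two operations on angles}

An \emph{angle} with \emph{center} $w$ is a triple $(x,w,y)$ of successive
vertices on a facial cycle, read in either direction. Equivalently, $x$ and $y$
are the two ends of an arc of $C_w$. Since $C_w$ has at least three arcs, this
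arc is unique. We define two operations on angles.
\begin{itemize}
\item A \emph{turn} takes $(x,w,y)$ to the unique angle $(y,w,z)$ with
$z\ne x$.
\item A \emph{step} takes $(x,w,y)$ to the angle $(w,y,z)$, where $z$ is next
to $y$ on the arc between $x$ and $y$.
\end{itemize}
Thus a turn rotates around the center, and a step advances along the face.

\begin{lemma}\label{lem:ops}
For each of the two operations there is an 11-variable formula
$\phi(\bar p,\bar q)$ of depth at most $4\ell+2$ such that, for every angle
$\bar p$, the result of the operation is the only triple $\bar q$ satisfying
$\phi(\bar p,\bar q)$ in $G$.
\end{lemma}

\begin{proof}
Two distinct neighbors $x,y$ of $w$ are the ends of an arc exactly when no pair
of other neighbors of $w$ alternates with $\{x,y\}$. By Lemma \ref{lem:cross},
the angles are therefore the triples satisfying the formula $\Ang(x,w,y)$ given
by
\[
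x\ne y\wedge x\sim w\wedge y\sim w\wedge
\neg\exists s\,\exists t\,\bigl(s\sim w\wedge t\sim w\wedge\Cross(w,x,y,s,t)\bigr).
\]
Both operations copy two entries of the given angle $(x,w,y)$, so we only have
to specify the new entry $z$. For a turn, it is specified by
$z\ne x\wedge\Ang(y,w,z)$. For a step, we claim that it is specified by
\begin{equation}\label{eq:step}
\Ang(w,y,z)\wedge
\Bigl(z=x\vee\exists s\,\bigl(s\sim w\wedge\Cross(w,x,y,z,s)\bigr)\Bigr).
\end{equation}

Let $A$ be the arc of $C_w$ between $x$ and $y$, and let $A'$ be the other arc
ending at $y$. These arcs have only $y$ in common, and they give the two facial
cycles through the edge $wy$. So $\Ang(w,y,z)$ leaves two candidates for $z$:
the vertex next to $y$ on $A$ and the vertex next to $y$ on $A'$. Note that $w$
has a neighbor $s\notin\{x,y\}$, and that every such neighbor lies on $C_w$
outside $A$. The first candidate is either $x$ or an inner vertex of $A$, and
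in the latter case $\{x,y\}$ and $\{z,s\}$ alternate. The second candidate lies
outside $A$, so it is not $x$, and $\{x,y\}$ alternates with no pair $\{z,s\}$.
By Lemma \ref{lem:cross}, only the first candidate satisfies (\ref{eq:step}).
\end{proof}

\subsection{Identifying the vertices}

Fix an angle $(a,b,c)$ of $G$.

\begin{lemma}\label{lem:id}
For every vertex $p$ of $G$ there is an 11-variable formula $\Id_p(x,w,y,z)$ of
depth at most $7\ell+13$ such that $p$ is the only vertex $q$ with
$G\models\Id_p(a,b,c,q)$.
\end{lemma}

\begin{proof}
Take a path $b=w_0,w_1,\dots,w_j=p$. If we repeatedly turn an angle with center
$w_i$, its last entry runs through all neighbors of $w_i$. For $i<j$, fewer
than $\deg w_i$ turns make this entry equal to $w_{i+1}$, and one step then
gives an angle with center $w_{i+1}$. Hence some sequence of at most
$\sum_i\deg w_i<6n$ operations takes $(a,b,c)$ to an angle with center $p$.

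Compose the corresponding formulas of Lemma \ref{lem:ops}. By Lemma
\ref{lem:halving} with $t=3$ and $k=11$, this takes depth at most
$4\ell+2+3(\ell+3)=7\ell+11$. If the first triple is $(a,b,c)$, then exactly
one last triple satisfies the composition, and its center is $p$. Quantifying
the other two entries of the last triple existentially gives $\Id_p$.
\end{proof}

\section{Defining a triconnected planar graph}\label{s:def}

We can now prove Theorem \ref{thm:main}. For vertices $p,q$ of $G$, possibly
equal, let $\alpha_{pq}(z,z')$ be the quantifier-free formula saying that $z$
and $z'$ are equal if and only if $p=q$, and adjacent if and only if $p\sim q$.
Abbreviate $\Id_p(x,w,y,z)$ to $\Id_p(z)$, and let $\Phi$ be the sentence
\[
\begin{aligned}
\exists x\,\exists w\,\exists y\,\Bigl[\;
&\bigwedge_p\exists z\,\Id_p(z)\;\wedge\;\forall z\bigvee_p\Id_p(z)\\
&\wedge\;\bigwedge_{p,q}\forall z\,\forall z'\,
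\bigl(\Id_p(z)\wedge\Id_q(z')\to\alpha_{pq}(z,z')\bigr)\Bigr],
\end{aligned}
\]
where $p$ and $q$ range over the vertices of $G$. By Lemma \ref{lem:id}, $\Phi$
is true in $G$, with $(a,b,c)$ as a witness.

Conversely, let $G'$ be an arbitrary graph satisfying $\Phi$, and fix a witness
triple in $G'$. By the first conjunct, and by the third with $p=q$, each
$\Id_p$ holds for exactly one vertex $p'$ of $G'$. The map $p\mapsto p'$ is
onto by the second conjunct. By the third, it is injective and preserves both
adjacency and non-adjacency. Hence $G'\cong G$. No assumption on the planarity,
connectivity, or size of $G'$ was needed.

Thus $\Phi$ defines $G$. It has 11 variables, and its depth is at most
\[
(7\ell+13)+5=7\lceil\log n\rceil+18<7\log n+25.
\]
This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:ver}.\qed

\end{document}
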